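# Maximal automorphisms of order 3 on Calabi–Yau threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-symplectic automorphisms of order 3 of a Calabi–Yau threefold which persist under all its deformations. The fixed locus determines the number of moduli, the Eisenstein lattice $H^3$ and the trace on $H^2$, and it never contains a surface of general type. If it contains a surface with a non-zero bicanonical form, then the threefold is either rigid or birational to one of Rohde's quotients, and it has at most six moduli. The proof rests on a bound for fixed divisors which holds in every dimension. We also give a family whose period domain is a ball over $\mathbb Q(\sqrt{-2})$, where no automorphism accounts for the complex multiplication.

## Introduction

A finite order automorphism of a Calabi–Yau threefold $X$ is called *maximal* if it acts trivially on $H^1(X,T_X)$, so that it extends to all small deformations of $X$. The notion is due to Rohde [R1, R2]. If such an automorphism multiplies the holomorphic three-form by a non-real root of unity, then the periods of $X$ lie in a complex ball, and no degeneration of $X$ has maximal unipotent monodromy.

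Examples of order 3 are obtained from a K3 surface with a non-symplectic automorphism and an elliptic curve [R2, GvG], and they have up to six moduli. Examples of order 4 are given in [Ga]. Recently Engel [En] related a 12-dimensional ball quotient to Calabi–Yau threefolds, using a proper summand of $H^3$.

For K3 surfaces, Artebani and Sarti [AS] classified the fixed loci of non-symplectic automorphisms of order 3 and recovered from them the action on cohomology. Here we ask the same questions in dimension three, and we ask to what extent the K3 construction is the only one.

Let $\sigma$ be a maximal non-symplectic automorphism of order 3 and put $n=h^{2,1}(X)$. The fixed locus consists of a smooth surface $S$, a smooth curve $C$ and $k$ points. Both $S$ and $C$ may be empty or disconnected. We write $P_2(S)=h^0(S,2K_S)$.

**Theorem.** *We have*
$$n=3\chi(\mathcal O_S)-\chi(\mathcal O_C)=9+K_S^2-k .$$
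*If $n>0$, then exactly one of the following holds.*

- *$S$ is connected and birational to a K3 surface, $X$ is birational to a member of one of the six families in Table 1, and $n\le 6$.*
- *$P_2(S)=0$. In this case $n\le 9$, unless $S$ has a rational component with $K^2>0$.*

The first case is a complete birational classification, and its bound is sharp. The second case is not classified here. In particular we do not prove that $n\le 6$ holds in general.

In section 1 we describe the lattice $H^3(X,\mathbb Z)$ and recall the results of [AS] which we need. In section 2 we relate the fixed locus to the action on cohomology by means of Lefschetz formulas, following the method of [AS].

In section 3 we prove that $P_2(S)\le 1$, in any dimension and for any order at least 3. The starting point is the classical fact that a cyclic cover tends to deform to a non-cyclic one (see [Pa]). When this cannot happen, bicanonical forms on $S$ extend to meromorphic vector fields on $X$, and we analyze these through their divergence.

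In section 4 we integrate such a vector field and obtain the classification. In the last section we show that the moduli space always has a cusp, and we construct the family over $\mathbb Q(\sqrt{-2})$.

## 1. Automorphisms and lattices

A *Calabi–Yau threefold* is a smooth complex projective threefold $X$ with $H^1(X,\mathcal O_X)=0$ and a nowhere vanishing holomorphic three-form $\Omega$. Except in Theorem 3.1 and its proof, $\sigma$ denotes a maximal automorphism with
$$\sigma^3=\mathrm{id},\qquad \sigma^*\Omega=\zeta\,\Omega,$$
where $\zeta$ is a primitive third root of unity. Contraction with $\Omega$ identifies $H^1(X,T_X)$ with $H^{2,1}(X)$. Thus $\sigma^*$ acts as $\zeta$ on $H^{3,0}\oplus H^{2,1}$ and as $\zeta^2$ on the conjugate space.

It follows that $L=H^3(X,\mathbb Z)/\text{torsion}$ is a free module of rank $n+1$ over $\mathcal E=\mathbb Z[\zeta]$. There is a unique hermitian form $H$ on $L$ such that the cup product equals $\mathrm{Tr}_{\mathbb Q(\zeta)/\mathbb Q}(H/\sqrt{-3})$. Let $I_{1,n}$ be the lattice $\mathcal E^{n+1}$ with the form $|x_0|^2-|x_1|^2-\dots-|x_n|^2$.

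**Proposition 1.1.** *If $n>0$, then $(L,H)\cong I_{1,n}$ up to the sign of $H$.*

*Proof.* The cup product is unimodular and $1/\sqrt{-3}$ generates the inverse different of $\mathcal E$, so $H$ is unimodular. By the Hodge–Riemann relations its signature is $(1,n)$ up to sign. Such a lattice is unique by [Al, Theorem 7.1], which is used in the same way in [En]. ∎

The following is contained in [AS, section 2].

**Theorem 1.2.** *Let $g$ be a non-symplectic automorphism of order 3 of a K3 surface $F$. Suppose that its fixed locus consists of $\ell$ isolated points and a smooth curve $C$, possibly empty or disconnected. Let $2m$ be the rank of the orthogonal complement of the invariant lattice $N(g)\subset H^2(F,\mathbb Z)$. Then*
$$m=10-\ell,\qquad \chi(\mathcal O_C)=\ell-3 .$$

## 2. The fixed locus

Near a fixed point $\sigma$ can be linearized, and the product of its eigenvalues is $\zeta$. The possible eigenvalues are
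$$(1,1,\zeta),\qquad (1,\zeta^2,\zeta^2),\qquad (\zeta,\zeta,\zeta^2).$$
They occur along $S$, along $C$ and at the $k$ isolated points respectively.

**Theorem 2.1.** *We have*
$$n=3\chi(\mathcal O_S)-\chi(\mathcal O_C)=9+K_S^2-k,\qquad \mathrm{Tr}(\sigma^*|H^2(X,\mathbb Q))=9\chi(\mathcal O_S)+3-2n .$$

*Proof.* Write $\chi_S=\chi(\mathcal O_S)$ and $\chi_C=\chi(\mathcal O_C)$, and let $t$ be the trace on $H^2$. Put $j=(1+\zeta)/(1-\zeta)$, so that $j^2=-1/3$ and $\zeta=(3j-1)/2$. Then
$$\frac1{1-\zeta e^{-x}}=\frac{1+j}2+\frac x3-\frac{jx^2}6+\cdots,$$
and the expansion for $\zeta^2$ is obtained by changing the sign of $j$.

We apply the holomorphic Lefschetz formula [AtS, Theorem 4.6]. Consider a fixed component whose normal bundle has eigenvalues $\lambda_i$ and Chern roots $x_i$. Its contribution to the Lefschetz number of an equivariant bundle $\mathcal V$ is
$$\int \mathrm{ch}_\sigma(\mathcal V)\,\mathrm{td}\,\prod_i(1-\lambda_ie^{-x_i})^{-1}.$$
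By adjunction the normal bundle of $S$ is $K_S$, and that of $C$ has degree $-2\chi_C$. Using also $\chi(\Omega^1_S)=K_S^2-10\chi_S$, we obtain the following values.

| | $\mathcal V=\mathcal O_X$ | $\mathcal V=\Omega^1_X$ |
|---|---|---|
| isolated point | $\frac{1+j}6$ | $-\frac13$ |
| $C$ | $-\frac{1+j}6\chi_C$ | $\left(-\frac76+\frac32j\right)\chi_C$ |
| $S$ | $\frac{1+j}6(3\chi_S-K_S^2)$ | $\frac13K_S^2-\left(\frac{11}2+\frac92j\right)\chi_S$ |

The Lefschetz number of $\mathcal O_X$ is $1-\zeta^2=\frac32(1+j)$. Hence
$$3\chi_S-K_S^2-\chi_C+k=9.$$
The Lefschetz number of $\Omega^1_X$ is $-t+n\zeta^2=-t-\frac n2-\frac32nj$. Comparing imaginary parts gives $n=3\chi_S-\chi_C$. This proves both formulas for $n$.

Finally, the topological Lefschetz formula and Noether's formula give
$$12\chi_S-K_S^2+2\chi_C+k=2+2t+(n+1).$$
Substituting $k-K_S^2=9-n$ and $\chi_C=3\chi_S-n$ gives the value of $t$. ∎

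## 3. Fixed divisors

In this section the dimension and the order are arbitrary. For a meromorphic vector field $v$, the divergence is defined by $d(i_v\Omega)=(\operatorname{div}v)\,\Omega$.

**Theorem 3.1.** *Let $X$ be a projective manifold of dimension $d\ge3$ with a nowhere vanishing holomorphic $d$-form $\Omega$, and assume $h^{d-1,0}=h^{d-2,0}=0$. Let $\sigma$ be an automorphism of finite order $r\ge3$ which acts trivially on $H^1(X,T_X)$. Let $S$ be the divisorial part of its fixed locus. Then:*

- *$P_2(S)\le1$, and $P_2(S)=0$ if $r\ge5$;*
- *if $r=3$ and $P_2(S)=1$, there are a vector field $v$ and a non-constant function $\theta$, holomorphic outside $S$ and with at most simple poles along $S$, such that*
$$v(\theta)=\theta^3-1,\qquad \operatorname{div}v=\theta^2. \tag{1}$$

We may assume $S\ne\emptyset$. Near a point of $S$ choose coordinates $(x,w)=(x_1,\dots,x_{d-1},w)$ in which $\sigma(x,w)=(x,\zeta w)$. Here $\zeta$ is a primitive $r$-th root of unity. It is the same along all components of $S$, because $\sigma^*\Omega=\zeta\Omega$. The invariant holomorphic germs are the functions of $x$ and $u=w^r$.

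We say that a function or vector field has *weight* $i$ if $\sigma^*$ multiplies it by $\zeta^i$. Let
$$V\subset H^0(X,T_X(S)),\qquad A\subset H^0(X,\mathcal O_X(2S))$$
be the subspaces of weight $-2$. Locally an element of $V$ has the form
$$v=w^{-1}G\,\partial_w+w^{r-2}\xi=w^{r-2}\,\tilde v,\qquad \tilde v=rG\,\partial_u+\xi. \tag{2}$$
Here $G$ is invariant and holomorphic, and $\xi$ is a combination of the $\partial_{x_i}$ with invariant holomorphic coefficients.

**Lemma 3.2.** *We have $\dim V=P_2(S)$, and $\operatorname{div}:V\to A$ is an isomorphism.*

*Proof.* The normal bundle of $S$ is $K_S$, and $\sigma$ splits the normal sequence. So there is an exact sequence
$$0\to T_X\to T_X(S)\to (T_S\otimes K_S)\oplus \mathcal O_S(2K_S)\to0 .$$
The two summands on the right have weights $-1$ and $-2$. We have $H^0(T_X)=H^0(\Omega_X^{d-1})=0$. Moreover $H^1(T_X)$ has no part of weight $-2$, since $r\ge3$. Hence $V\cong H^0(S,2K_S)$, and the isomorphism sends $v$ to its leading coefficient $G|_S$.

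Locally $\Omega$ is an invariant unit times $dx_1\wedge\dots\wedge dx_{d-1}\wedge dw$. Therefore
$$\operatorname{div}v=w^{-2}\gamma,\qquad \gamma\text{ invariant},\quad \gamma\equiv-G \pmod u. \tag{3}$$
Thus $\operatorname{div}$ maps $V$ injectively into $A$.

An element of $A$ whose coefficient of $w^{-2}$ vanishes along $S$ is holomorphic. It is then constant, hence zero because of its weight. So $\dim A\le P_2(S)$. ∎

**Lemma 3.3.** *Let $v\in V$ be non-zero. Then every element of $V$ is of the form $fv$, where $f$ is a rational function with $v(f)=0$.*

*Proof.* Let $v_1,v_2\in V$. By (2),
$$v_1\wedge v_2=w^{r-3}\,\partial_w\wedge(G_1\xi_2-G_2\xi_1)+w^{2r-4}\,\xi_1\wedge\xi_2 .$$
This is a holomorphic section of $\Lambda^2T_X\cong\Omega^{d-2}_X$, so it is zero. Thus $v_1$ and $v_2$ are proportional, and $G_1\tilde v_2=G_2\tilde v_1$. Consequently
$$[v_1,v_2]=w^{2r-4}[\tilde v_1,\tilde v_2]+(r-2)w^{r-4}(G_1\tilde v_2-G_2\tilde v_1)=w^{2r-4}[\tilde v_1,\tilde v_2].$$
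Since $w^{2r-4}\partial_u=\frac1rw^{r-3}\partial_w$, this bracket is holomorphic on $X$, hence zero. The lemma follows from $[v,fv]=v(f)\,v$. ∎

For $v\in V$ we put $\varphi=\operatorname{div}v$ and
$$\Theta(v)=v(\varphi)-2\varphi^2 .$$

**Lemma 3.4.** *Near $S$, the function $\Theta(v)$ is $w^{r-4}$ times an invariant holomorphic function. If $v\neq0$, then $\Theta(v)\ne0$.*

*Proof.* By (2) and (3),
$$\Theta(v)=-2\gamma(G+\gamma)w^{-4}+w^{r-4}\,\tilde v(\gamma),$$
and $G+\gamma$ is divisible by $w^r$. This gives the first claim.

Suppose that $v\ne0$ and $\Theta(v)=0$. Then $\varphi\neq0$ by Lemma 3.2, and
$$\operatorname{div}(v/\varphi)=1-v(\varphi)/\varphi^2=-1 .$$
So $\Omega=-d(\varphi^{-1}i_v\Omega)$ is exact on a non-empty Zariski open set $U\subset X$. This is impossible, because global logarithmic forms on a normal crossing compactification of $U$ inject into $H^*(U,\mathbb C)$ [De, 3.2.13–3.2.14]. ∎

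*Proof of Theorem 3.1.* Assume $p=P_2(S)>0$ and fix a non-zero $v\in V$. By Lemma 3.3 we have $V=Mv$, where $M$ is a $p$-dimensional space of rational functions killed by $v$. For $f\in M$ we get $\operatorname{div}(fv)=f\varphi$, and therefore
$$\Theta(fv)=f^2\,\Theta(v).$$

If $r\ge5$, then $\Theta(v)$ is holomorphic on $X$ and vanishes on $S$. Hence it is zero, contrary to Lemma 3.4.

If $r=4$, then $\Theta(v)$ and $\Theta(fv)$ are constants and the first is non-zero. So $f$ is constant and $p=1$.

Let $r=3$. Then $\Theta(fv)$ has weight $-1$ and at most simple poles, so that $f^4\Theta(v)^2\in A$ for every $f\in M$. The fourth powers of elements of $M$ span the space $M^4$ generated by all fourfold products. Non-zero finite-dimensional spaces of rational functions satisfy $\dim M_1M_2\ge\dim M_1+\dim M_2-1$. Hence
$$4p-3\le\dim M^4\le\dim A=p,$$
and again $p=1$.

Now put $\theta=\Theta(v)$. It is non-constant, being non-zero of weight $-1$. Since $A=\mathbb C\varphi$, we have $\theta^2=c\varphi$ with $c\ne0$. Substituting in $v(\varphi)=2\varphi^2+\theta$ gives
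$$c\,v(\theta)=\theta^3+c^2/2 .$$
Choose $\lambda$ with $\lambda^3c^2=-2$. Then $\lambda^2c\,v$ and $\lambda\theta$ satisfy (1). ∎

We return to threefolds and to the notation of section 1.

**Corollary 3.5.**

- *No component of $S$ is of general type.*
- *We have $n\le9$, unless $S$ has a rational component with $K^2>0$.*
- *If $X$ has Picard number one, then $S=\emptyset$, $n=1$ and $k=8$.*

*Proof.* A surface of general type has $P_2\ge2$, which gives the first claim. A surface with $K^2>0$ is rational or of general type, so the second claim follows from $n=9+K_S^2-k$.

Suppose that the Picard number is one. A non-empty $S$ would be ample, hence of general type. So $S$ is empty, and the trace formula in Theorem 2.1 reads $1=3-2n$. ∎

## 4. Examples and classification

We first recall Rohde's construction [R2, GvG]. Let $E$ be the elliptic curve $y^3=\theta^3-1$, and let $(F,g)$ be as in Theorem 1.2. Let $\mu_3$ act on $F$ through $g$ and on $E$ by deck transformations of $E\to\mathbb P^1_\theta$, in such a way that the three-form on $F\times E$ is invariant.

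The quotient has $3\ell$ points of type $\frac13(1,1,1)$, and transversal $A_2$ singularities along three copies of $C$. Blowing up its singular locus gives a Calabi–Yau threefold $X(F,g)$. There is one exceptional plane over each point, and there are two ruled surfaces over each curve. Hence
$$h^{2,1}(X(F,g))=m-1+6\,h^1(\mathcal O_C). \tag{4}$$

Suppose that all components of $C$ are rational. The map $(\theta,y)\mapsto(\zeta^{-1}\theta,\zeta^{-1}y)$ fixes the three points of $E$ at infinity and multiplies $d\theta/y^2$ by $\zeta$. It therefore induces a maximal automorphism of $X(F,g)$ which fixes a copy of $F$ pointwise. By [AS] there are six families of such pairs $(F,g)$ with $m>1$.

| $\ell$ | fixed curves of $g$ | $N(g)$ | $h^{1,1}$ | $h^{2,1}$ |
|---|---|---|---|---|
| 3 | 0 | $U(3)\oplus E_6^*(3)$ | 18 | 6 |
| 4 | 1 | $U(3)\oplus A_2^4$ | 29 | 5 |
| 5 | 2 | $U\oplus A_2^5$ | 40 | 4 |
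| 6 | 3 | $U\oplus E_6\oplus A_2^3$ | 51 | 3 |
| 7 | 4 | $U\oplus E_6^2\oplus A_2$ | 62 | 2 |
| 8 | 5 | $U\oplus E_6\oplus E_8\oplus A_2$ | 73 | 1 |

*Table 1. The non-rigid threefolds $X(F,g)$ for which every curve fixed by $g$ is rational.*

We will show that there are no other examples with $P_2(S)\neq 0$, up to birational equivalence. Assume $P_2(S)=1$ and take $v,\theta$ as in Theorem 3.1. They have weights $-2$ and $-1$.

The polar part of $\theta$ is a non-zero canonical form on $S$. So $\theta$ has its pole along a single component $S_0$, and $p_g(S_0)=P_2(S_0)=1$. Let $Z\subset S_0$ be the divisor of this canonical form. It is the base scheme of the pencil defined by $\theta$.

**Lemma 4.1.** *The curve $Z$ is smooth or empty. Let $\hat X$ be the blow-up of $X$ along $Z$. Then the foliation defined by $v$ is regular and transverse to the fibers of $\theta:\hat X\to\mathbb P^1$ over $\mathbb P^1\setminus\mu_3$. It is tangent to the exceptional divisor.*

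*Proof.* Near $S$ write $\theta=h/w$, with $h$ invariant. By (1) and (3) we have $G=-h^2+uG'$, with $G'$ invariant and holomorphic. Along the components of $S$ other than $S_0$, both $h$ and $G$ are divisible by $u$. So $v$ is holomorphic on $X\setminus S_0$, where it lifts $(\theta^3-1)\partial_\theta$.

Put $s=1/\theta$. At the points of $S_0\setminus Z$ the field $sv$ is holomorphic, and it lifts $(s^3-1)\partial_s$.

Near a point of $Z=\{h=w=0\}$, the equation $v(\theta)=\theta^3-1$ becomes
$$\tilde v(h)=hG'-1 .$$
Since $G$ vanishes on $Z$, this gives $\xi(h)=-1$ there. Hence $Z$ is smooth, and we can use coordinates $(x,h,w)$ with $x$ invariant. In these coordinates
$$v(x)=w\,\tilde v(x),\qquad v(h)=w\,\tilde v(h),\qquad v(w)=-h^2/w+w^2G' .$$
In the chart $h=\theta w$ of $\hat X$, the field $v$ is holomorphic and $v(w)$ is divisible by $w$. In the chart $w=sh$, the field $sv$ is holomorphic and $sv(h)$ is divisible by $h$. These two fields lift $(\theta^3-1)\partial_\theta$ and $(s^3-1)\partial_s$, which proves the lemma. ∎

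**Lemma 4.2.** *The surface $S_0$ is the blow-up of a K3 surface or an abelian surface $F$ at distinct points, and $Z$ is the exceptional divisor.*

*Proof.* Since $p_g=P_2=1$, the surface $S_0$ is neither ruled nor of general type, and $\chi(\mathcal O_{S_0})=2-q\ge0$. If $q=2$, then $S_0$ is birational to an abelian surface by [CH].

Suppose that $q\le1$ and $S_0$ is properly elliptic. Then $\chi(\mathcal O_{S_0})>0$, so the base of the elliptic fibration has genus $q$. We apply the canonical bundle formula.

- If $q=1$, then $2K$ dominates the pull-back of a divisor of degree 2.
- If $q=0$, there must be a multiple fiber, and $2K$ dominates a whole fiber.

In both cases $P_2\ge2$, a contradiction. Hence the minimal model $F$ has trivial canonical bundle. The canonical divisor $Z$ is smooth, so no infinitely near points are blown up. ∎

**Theorem 4.3.** *If $n>0$ and $P_2(S)\ne0$, then $S$ is connected and birational to a K3 surface $F$. Moreover $X$ is birational to a threefold $X(F,g)$ in Table 1. In particular $n\le6$.*

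*Proof.* By Lemma 4.1 and properness, the foliation makes $\hat X$ a flat holomorphic bundle over $\mathbb P^1\setminus\mu_3$. Its fiber at $\infty$ is $S_0$. The automorphism $\sigma$ preserves the foliation and acts on the base by $\sigma^*\theta=\zeta^{-1}\theta$.

Let $\delta$ be the path from $\infty$ to $0$ along the negative real axis, and let $T_\delta$ be parallel transport along it. Put
$$g=T_\delta^{-1}\circ\sigma\circ T_\delta\in\operatorname{Aut}(S_0).$$
Then $g^3=\mathrm{id}$. Since the foliation is tangent to the exceptional divisor, $g$ fixes $Z$ pointwise. The two-form on the fiber over $0$ is the residue of $\Omega/\theta$, so $g$ multiplies the two-form of $S_0$ by $\zeta^2$. In particular $g$ descends to a non-symplectic automorphism of order 3 of the surface $F$ in Lemma 4.2.

Every fixed point of $\sigma$ outside $Z$ lies over $0$ or $\infty$. Hence the fixed locus of $\sigma$ is the disjoint union of $S_0$ and a copy of $S_0^{\,g}\setminus Z$. So $S=S_0$, and $C$ is isomorphic to the curve fixed by $g$ in $F$.

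If $F$ were abelian, all components of $C$ would be elliptic, and Theorem 2.1 would give $n=0$. Thus $F$ is a K3 surface. Theorems 2.1 and 1.2 now give
$$n=6-\chi(\mathcal O_C)=9-\ell=m-1. \tag{5}$$

Since $\sigma$ is the identity on $S_0$, we have $\sigma\circ T_\delta=T_{\sigma\delta}$. The three loops formed by $\sigma^{i}\delta$ followed by the inverse of $\sigma^{i-1}\delta$ therefore all have holonomy $g$. They go around the three points of $\mu_3$ with the same orientation. So the bundle becomes trivial after pull-back to the cover $E\to\mathbb P^1$, away from its ramification points.

This trivialization is algebraic. Indeed it is a holomorphic section of a scheme of isomorphisms of polarized surfaces, and this scheme is of finite type and unramified because $H^0(T_{S_0})=0$. Hence $X$ is birational to $(F\times E)/\mu_3$. The three-form on $F\times E$ must be invariant, so $X$ is birational to $X(F,g)$.

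Birational Calabi–Yau threefolds have the same Hodge numbers [Ko]. Comparing (4) and (5) we find $h^1(\mathcal O_C)=0$. Thus every curve fixed by $g$ is rational, and $(F,g)$ appears in Table 1. ∎

Theorem 2.1, Corollary 3.5 and Theorem 4.3 prove the theorem stated in the introduction.

## 5. The moduli space

Let $\mathbb B$ be the $n$-dimensional complex ball attached to $L\cong I_{1,n}$, and let $\Gamma$ be the unitary group of $L$. Although maximal unipotent monodromy is excluded, infinite monodromy always occurs.

**Theorem 5.1.** *Assume $n>0$. Let $\mathcal X\to B$ be a smooth projective family over a smooth connected quasi-projective base. Suppose that $X$ is a fiber at which the Kodaira–Spencer map is surjective. Then the period map $B\to\Gamma\backslash\mathbb B$ is dominant, and some curve mapping to $B$ has a puncture where the monodromy on $H^3$ has infinite order.*

*Proof.* The automorphism $\sigma$ extends to the fibers near $X$. By analytic continuation, the flat extension of $\sigma^*$ acts as $\zeta$ on $H^{3,0}\oplus H^{2,1}$ over the whole universal cover of $B$. This property determines the operator, so it commutes with monodromy. We obtain a period map to $\Gamma\backslash\mathbb B$.

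Pass to a torsion free subgroup $\Gamma'$ of finite index and to the corresponding finite cover of $B$. The period map is then algebraic by [Bo], and it is dominant by the local Torelli theorem.

The lattice $I_{1,n}$ is isotropic, so the Baily–Borel compactification of $\Gamma'\backslash\mathbb B$ has a cusp. Take a curve through the cusp which meets an open set contained in the image, and lift it to a curve mapping to $B$. Suppose that the monodromy at a puncture over the cusp is finite. After a finite cover the period map then lifts to a map from a punctured disc to $\mathbb B$. Such a map extends across the puncture with values in $\mathbb B$, so it cannot tend to the cusp. ∎

We conclude by showing that a ball as period domain need not come from an automorphism. For $s\in\mathbb C$ consider the following rational elliptic surfaces over $\mathbb P^1$, with affine coordinate $t=t_1/t_0$:
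$$R_1:\ y^2=x(x-t_0^2)(x-t_1^2),\qquad R_2:\ \eta^2=z\bigl(z-t_1(t_1-t_0)\bigr)\bigl(z-s\,t_0(t_1+t_0)\bigr).$$
The surface $R_1$ has fibers $I_4$ over $0,\infty$ and $I_2$ over $\pm1$. For general $s$, the surface $R_2$ has six fibers $I_2$, over these four points and over the roots $p_\pm$ of $t^2-(1+s)t-s$.

**Proposition 5.2.** *For general $s$, the quotient of $R_1\times_{\mathbb P^1}R_2$ by $(-1,-1)$ is birational to a Calabi–Yau threefold $X_s$ with $h^{2,1}=1$. There is a flat endomorphism $\tau$ of $H^3(X_s,\mathbb Q)$ with $\tau^2=-2$ which has $H^{3,0}\oplus H^{2,1}$ as an eigenspace. Every maximal automorphism of $X_s$ multiplies $\Omega$ by $\pm1$.*

*Proof.* The fiber product has trivial canonical bundle and 24 nodes. Over $0,\infty,\pm1$ blow up the surfaces $D_1\times D_2$, where $D_2$ is the zero component of the fiber of $R_2$, and $D_1$ is a component of the fiber of $R_1$ at even distance from the zero component. This gives a projective small resolution $Y$ on which $(-1,-1)$ acts. Its fixed locus consists of 16 disjoint sections. We blow these up and call the quotient $X_s$. Then $H^3(X_s,\mathbb Q)$ is the invariant part of $H^3(Y,\mathbb Q)$.

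By [Sc] we have $e(Y)=48$ and $h^{1,1}(Y)=27$, so $b_3(Y)=8$. The fibers over $p_\pm$ contain elliptic ruled surfaces, which contribute an anti-invariant subspace of dimension 4.

Let $\mathbb V_i$ be the local system of first cohomology groups of $R_i$. The monodromy invariants of $\mathbb V_1\otimes\mathbb V_2$ have codimension 2 at each of the six singular points. So its parabolic cohomology $W$ has dimension $12-8=4$. The space $W$ is invariant, hence $H^3(X_s,\mathbb Q)=W$.

The involution $\iota(t_0,t_1)=(t_0+t_1,\,t_0-t_1)/\sqrt2$ preserves the equation of $R_2$, so it lifts to an involution of $R_2$. The quotient of $R_1$ by the section $(0,0)$ is
$$y^2=x\bigl(x+(t_0+t_1)^2\bigr)\bigl(x+(t_0-t_1)^2\bigr),$$
which is isomorphic to $\iota^*R_1$. This is Landen's transformation. It gives a fiberwise isogeny $\psi$ of degree 2 from $R_1$ to itself which covers $\iota$, and $\psi^2=\pm2$. Over the fixed point $t=\sqrt2-1$ of $\iota$, the map $\psi$ is an endomorphism of an elliptic curve, so $\psi^2=-2$. Thus $\psi\times\iota$ induces a Hodge endomorphism $\tau$ of $W$ with $\tau^2=-2$.

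The six critical values of $X_s\to\mathbb P^1$ vary in moduli, so the Kodaira–Spencer map is non-zero for general $s$. The eigenspace of $\tau$ which contains $\Omega$ is flat, so it also contains the derivative of $\Omega$. Hence it equals $H^{3,0}\oplus H^{2,1}$.

A maximal automorphism acts on this eigenspace by a scalar, so its action on $W$ belongs to $\mathbb Q[\tau]\cong\mathbb Q(\sqrt{-2})$. The only roots of unity in this field are $\pm1$. ∎

**Remark 5.3.** Cynk and van Straten [CvS] found pencils of double octics with Picard–Fuchs operators of order two. We have not checked whether $X_s$ is birational to one of them.

## References

[Al] D. Allcock. *New complex- and quaternion-hyperbolic reflection groups.* Duke Math. J. 103 (2000), 303–333.

[AS] M. Artebani, A. Sarti. *Non-symplectic automorphisms of order 3 on K3 surfaces.* Math. Ann. 342 (2008), 903–921.

[AtS] M. F. Atiyah, I. M. Singer. *The index of elliptic operators: III.* Ann. of Math. 87 (1968), 546–604.

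[Bo] A. Borel. *Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem.* J. Differential Geom. 6 (1972), 543–560.

[CH] J. A. Chen, C. D. Hacon. *Characterization of abelian varieties.* Invent. Math. 143 (2001), 435–447.

[CvS] S. Cynk, D. van Straten. *Picard–Fuchs operators for octic arrangements, I: the case of orphans.* Commun. Number Theory Phys. 13 (2019), 1–52.

[De] P. Deligne. *Théorie de Hodge II.* Publ. Math. IHES 40 (1971), 5–57.

[En] P. Engel. *A modular interpretation of $\mathrm{PU}(I^{\mathcal E}_{12,1})\backslash\mathbb B^{12}$.* In: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

[Ga] A. Garbagnati. *New families of Calabi–Yau 3-folds without maximal unipotent monodromy.* arXiv:1005.0094.

[GvG] A. Garbagnati, B. van Geemen. *The Picard–Fuchs equation of a family of Calabi–Yau threefolds without maximal unipotent monodromy.* arXiv:0903.4404.

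[Ko] J. Kollár. *Flops.* Nagoya Math. J. 113 (1989), 15–36.

[Pa] R. Pardini. *Abelian covers of algebraic varieties.* J. Reine Angew. Math. 417 (1991), 191–213.

[R1] J. C. Rohde. *Cyclic coverings, Calabi–Yau manifolds and complex multiplication.* Lecture Notes in Math. 1975, Springer, 2009.

[R2] J. C. Rohde. *Maximal automorphisms of Calabi–Yau manifolds versus maximally unipotent monodromy.* Manuscripta Math. 131 (2010), 459–474.

[Sc] C. Schoen. *On fiber products of rational elliptic surfaces with section.* Math. Z. 197 (1988), 177–199.
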